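# The cardinalities of absolutely co-Hopfian groups and modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asgharzadeh, Golshani and Shelah proved that there are no absolutely co-Hopfian abelian groups, modules or additive structures at or above a suitable $\omega$-Erdős cardinal. We find the exact bound for abelian groups, for modules over each commutative noetherian ring, and for additive structures in each vocabulary. For abelian groups it is the continuum, and a single ccc forcing destroys the co-Hopfian property of all larger groups. For a connected noetherian ring, the Erdős bound can be lowered precisely when the ring is a Dedekind domain or an artinian principal ideal ring.

## 1. Introduction

A structure is *co-Hopfian* if every injective endomorphism is an automorphism. It is *absolutely co-Hopfian* if this holds in every set-generic extension of the universe $V$; below we just say *extension*. Unless stated otherwise, structures, products and cardinalities are those of $V$. Rings are commutative with $1\ne0$.

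The relation $\kappa\to(\omega)^{<\omega}_\mu$ means that every $\chi:[\kappa]^{<\omega}\to\mu$ has an infinite *homogeneous* set, that is, a set on whose finite subsets $\chi$ depends only on their size. Put
$$\kappa(\mu)=\min\{\kappa:\ \kappa\to(\omega)^{<\omega}_{\mu+\aleph_0}\},$$
with $\kappa(\mu)=\infty$ if there is no such cardinal. Thus $\kappa(\omega)$ is the first $\omega$-Erdős, or *beautiful*, cardinal. If it exists, it is strongly inaccessible [Si].

Let $\tau\supseteq\{+,-,0\}$ be a vocabulary. An *additive $\tau$-model* is an abelian group $G$ in which the predicates of $\tau$ name subgroups of powers $G^n$, and the function symbols name homomorphisms $G^n\to G$.

### Previous results

The best previous upper bounds are the following. They extend work of Eklof–Shelah [ES] and Herden–Shelah [HS].

**Theorem** (Asgharzadeh–Golshani–Shelah [AGS1, Theorem 1.2]). *There is no absolutely co-Hopfian*

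1. *abelian group of size $\ge\kappa(\omega)$;*
2. *$R$-module of size $\ge\kappa(|R|)$;*
3. *additive $\tau$-model of size $\ge\kappa(|\tau|)$.*

This gives no bound if there are no Erdős cardinals. Without absoluteness, co-Hopfian abelian groups exist in every size $\lambda=\lambda^{\aleph_0}>2^{\aleph_0}$ [AGS2].

In the other direction, Göbel and Shelah [GS] constructed, in every infinite dimension below $\kappa(\omega)$, vector spaces with countably many distinguished subspaces whose endomorphisms are scalars in every extension. Fuchs and Göbel [FG] reduced the number of subspaces to four or five. Hence (3) was known to be sharp for countable vocabularies with enough symbols.

### New results

**Theorem A.**

1. *There is an absolutely co-Hopfian abelian group of infinite cardinality $\lambda$ if and only if $\lambda\le2^{\aleph_0}$.*
2. *There is one ccc forcing of size $2^{\aleph_0}$ after which no ground-model abelian group of size $>2^{\aleph_0}$ is co-Hopfian.*

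Thus $\kappa(\omega)$ is replaced, in ZFC, by the optimal value $(2^{\aleph_0})^+$. Moreover, [AGS1] collapses the given group to be countable. The forcing in Theorem A is independent of the group, and it preserves all cardinals and the value of the continuum.

Call a ring *connected* if its only idempotents are $0$ and $1$. Put
$$b(R)=|R|\cdot\prod_{\mathfrak m\in\operatorname{Max}R}|R/\mathfrak m| .$$

**Theorem B.** *Let $R$ be a connected noetherian ring, and let $\lambda\ge|R|$ be infinite.*

1. *If $R$ is a Dedekind domain or an artinian principal ideal ring, there is an absolutely co-Hopfian $R$-module of size $\lambda$ if and only if $\lambda\le b(R)$.*
2. *Otherwise, there is one if and only if $\lambda<\kappa(|R|)$.*

This settles all noetherian rings. Indeed, such a ring $R$ is a finite product of connected rings $R_i$, and modules and their endomorphisms split accordingly. So an infinite $\lambda\ge|R|$ occurs for $R$ exactly when it occurs for some $R_i$. For countable noetherian rings there are four possibilities:

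| Ring | Infinite sizes of absolutely co-Hopfian modules |
|---|---|
| finite principal ideal ring | none |
| infinite semilocal principal ideal ring | $\aleph_0$ only |
| finite product of Dedekind domains and artinian principal ideal rings, not semilocal | all $\lambda\le2^{\aleph_0}$ |
| any other | all $\lambda<\kappa(\omega)$ |

Finally, adding even one unary predicate to the language of groups restores the Erdős bound.

**Theorem C.** *Suppose $\tau$ contains a symbol of positive arity other than $+$ and $-$. There is an absolutely co-Hopfian additive $\tau$-model of infinite cardinality $\lambda$ if and only if $\lambda<\kappa(|\tau|)$.*

The upper bounds in Theorem B(2) and Theorem C are those of [AGS1]; Section 3 includes a short proof. What is new is Theorem A, Theorem B(1), the existence half of Theorem B(2), and the existence half of Theorem C for the vocabularies not covered by [GS, FG]. We do not classify non-noetherian rings; see Remark 6.2.

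## 2. Dedekind domains and abelian groups

We use the following standard facts [K1, K2].

- Over a Dedekind domain with fraction field $Q$, divisible modules are injective. They are direct sums of copies of $Q$ and of the modules $Q/R_{\mathfrak m}$. Torsion modules are the direct sums of their primary components.
- Over a discrete valuation ring, bounded modules are direct sums of cyclic modules and are pure-injective. Products of pure-injective modules are pure-injective. Every torsion module $T$ has a *basic submodule*: a pure submodule $C$ that is a direct sum of cyclic modules, with $T/C$ divisible.

Direct summands of co-Hopfian modules are co-Hopfian. An infinite direct sum of copies of a nonzero module is not co-Hopfian.

Let $\mu$ be infinite. Say that an extension $W$ *localizes $\mu$* if it contains a sequence $(S_i)_{i<\omega}$ of subsets of $\mu$ such that $|S_i|\le i$ and
$$\text{for every }x\in\mu^\omega\cap V,\qquad x(i)\in S_i\ \text{ for all but finitely many }i .$$
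If $W$ contains an enumeration $x_0,x_1,\dots$ of $\mu^\omega\cap V$, then $W$ localizes $\mu$: take $S_i=\{x_j(i):j<i\}$. The standard localization forcing $\mathbb{LOC}$ is ccc, has size $2^{\aleph_0}$, and produces an extension that localizes $\omega$ [BJ, Chapter 3].

Beaumont and Pierce [BP] proved that countably infinite reduced $p$-groups are not co-Hopfian. Paolini and Shelah [PS, Theorem 1.1] extended this to reduced groups of size $<\mathfrak p$ with infinite $p$-torsion. The next lemma uses their idea of summing homomorphisms that eventually vanish on each element. We apply it to a fixed product, so that the size of the module under study plays no role.

**Lemma 2.1.** *Let $O$ be a discrete valuation ring with uniformizer $\pi$, and let $1\le n_0<n_1<\cdots$. In $V$, form*
$$B=\bigoplus_{l<\omega}O/\pi^{n_l}O\ \subseteq\ P=\prod_{l<\omega}O/\pi^{n_l}O .$$
*If $W$ localizes $|O|$, then $W$ contains a homomorphism $g:P\to B$ such that $1-g:B\to B$ is injective but not surjective.*

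*Proof.* Partition $\omega$ into consecutive intervals $J_i$ with $|J_i|=i+1$, and put $P_i=\bigoplus_{l\in J_i}O/\pi^{n_l}O$. Write elements of $P$ as $x=(x_i)$ with $x_i\in P_i$. Since $|P_i|\le|O|$, in $W$ there are sets $S_i\subseteq P_i$ of size at most $i$ such that each $x\in P$ satisfies $x_i\in S_i$ for almost all $i$.

Work in $W$. The submodule $A_i$ generated by $S_i$ is a direct sum of at most $i$ cyclic modules. Its socle therefore has dimension at most $i$, whereas the socle of $P_i$ has dimension $i+1$. Choose $u_i\in P_i\setminus A_i$ with $\pi u_i=0$.

Let $k_i=n_{\max J_i}$. The ring $O/\pi^{k_i}O$ is self-injective, so there is a homomorphism $\psi_i:P_i\to O/\pi^{k_i}O$ with $\psi_i(A_i)=0$ and $\psi_i(u_i)=\pi^{k_i-1}$. All the cyclic summands defining $P_{i+1}$ have length greater than $k_i$. Hence $u_{i+1}=\pi^{k_i-1}v_{i+1}$ for some $v_{i+1}\in P_{i+1}$. Since $\pi^{k_i}v_{i+1}=0$, the formula $g_i(z)=\psi_i(z)v_{i+1}$ defines a homomorphism
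$$g_i:P_i\to P_{i+1},\qquad g_i(A_i)=0,\qquad g_i(u_i)=u_{i+1}.$$

For each $x\in P$ the sum $g(x)=\sum_i g_i(x_i)$ is finite. This defines $g:P\to B$. The coordinates of $x-g(x)$ are $x_0$ and $x_{i+1}-g_i(x_i)$ for $i<\omega$. By induction, $x-g(x)=0$ implies $x=0$. Likewise, $x-g(x)=u_0$ implies $x_i=u_i\neq0$ for every $i$, which is impossible for $x\in B$. ∎

**Proposition 2.2.** *Let $R$ be a Dedekind domain that is not a field. Let $M$ be an $R$-module that is co-Hopfian in some extension $W$ localizing $|R|$. Then, in $V$,*
$$M\cong Q^r\oplus\bigoplus_{\mathfrak m}(Q/R_{\mathfrak m})^{r_{\mathfrak m}}\oplus H,$$
*where $r$ and all $r_{\mathfrak m}$ are finite, each primary torsion component $T_{\mathfrak m}$ of $H$ has finite length, and $H$ embeds in $\prod_{\mathfrak m}T_{\mathfrak m}$. In particular, $|M|\le b(R)$.*

*Proof.* Every direct summand of $M$ in $V$ is co-Hopfian in $W$, and hence in $V$. Write $M=D\oplus H$ with $D$ divisible and $H$ reduced. Since $D$ is co-Hopfian, the multiplicities $r,r_{\mathfrak m}$ in its decomposition are finite.

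*Step 1: each $T_{\mathfrak m}$ is a summand of $H$ of finite length.* Put $O=R_{\mathfrak m}$. Then $T_{\mathfrak m}$ is a reduced $O$-module, and the localization map $H\to H_{\mathfrak m}$ identifies it with the torsion submodule of $H_{\mathfrak m}$. Let $C$ be a basic submodule of $T_{\mathfrak m}$. It is pure in $H_{\mathfrak m}$.

Suppose $C$ is unbounded. Then it has a summand $B$ as in Lemma 2.1. The corresponding product $P$ is pure-injective in $V$, so the inclusion $B\to P$ extends to $H_{\mathfrak m}$. Composing with localization gives an $R$-homomorphism $h:H\to P$ that is the identity on $B$.

In $W$, take $g$ from Lemma 2.1 and consider the endomorphism $f=1-gh$ of $H$. It induces the identity on $H/B$, so $f^{-1}(B)=B$. On $B$ it equals $1-g$. Thus $f$ is injective but not surjective, a contradiction.

So $C$ is bounded, and hence pure-injective. It is a summand of the reduced module $T_{\mathfrak m}$ with divisible complement, so $C=T_{\mathfrak m}$. It is also a summand of $H_{\mathfrak m}$, which gives a retraction $\rho_{\mathfrak m}:H\to T_{\mathfrak m}$ in $V$. Now $T_{\mathfrak m}$ is co-Hopfian and is a direct sum of cyclic modules of finitely many isomorphism types. It therefore has finite length.

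*Step 2: $N=\bigcap_{\mathfrak m}\ker\rho_{\mathfrak m}$ is zero.* Let $0\ne a\in R$. Only finitely many maximal ideals contain $a$, and there are no nonzero homomorphisms between different primary components. Therefore
$$H=\Big(\bigoplus_{\mathfrak m\ni a}T_{\mathfrak m}\Big)\oplus H',\qquad H'=\bigcap_{\mathfrak m\ni a}\ker\rho_{\mathfrak m}.$$
Multiplication by $a$ is injective on $H'$. It is then surjective, since $H'$ is co-Hopfian.

Given $x\in N$, write $x=ay$ with $y\in H'$. If $a\notin\mathfrak m$, then $a\rho_{\mathfrak m}(y)=0$ gives $\rho_{\mathfrak m}(y)=0$. So $y\in N$. Thus $N$ is divisible, and $N=0$ because $H$ is reduced. Consequently $(\rho_{\mathfrak m})_{\mathfrak m}$ embeds $H$ in $\prod T_{\mathfrak m}$.

*Step 3: counting.* The ring $R$ is infinite and has at most $|R|$ ideals, so $|D|\le|R|$. Also $|T_{\mathfrak m}|\le\aleph_0\cdot|R/\mathfrak m|$, and
$$\aleph_0^{|\operatorname{Max}R|}\le\aleph_0\cdot2^{|\operatorname{Max}R|}\le b(R).$$
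Hence $|H|\le b(R)$ and $|M|\le b(R)$. ∎

**Proposition 2.3.** *Let $R$ be a Dedekind domain that is not a field, and let $|R|\le\lambda\le b(R)$. There is an absolutely co-Hopfian $R$-module of size $\lambda$.*

*Proof.* If $\lambda=|R|$, take $Q$. Otherwise $\lambda\le|\Pi|$, where $\Pi=\prod_{\mathfrak m}R/\mathfrak m$. For $x\in\Pi$, let $x^*$ be obtained by inverting the nonzero coordinates of $x$. Choose an $R$-subalgebra $A\subseteq\Pi$ of size $\lambda$ that is closed under $*$.

Let $\mathfrak m=(a_1,\dots,a_n)$ be maximal, and view the $a_i$ in $A$. The element
$$e_{\mathfrak m}=\prod_{i=1}^n(1-a_ia_i^*)\in A$$
has coordinate $1$ at $\mathfrak m$ and $0$ elsewhere, and $1-e_{\mathfrak m}\in\mathfrak mA$. It follows that $\mathfrak mA=\{x\in A:x_{\mathfrak m}=0\}$.

Let $f$ be an $R$-module endomorphism of $A$ in an extension. On $A/\mathfrak mA=R/\mathfrak m$ it induces multiplication by $f(1)_{\mathfrak m}$. As this holds for every $\mathfrak m$, we have $f(x)=f(1)x$ for all $x\in A$. If $f$ is injective, then $f(e_{\mathfrak m})\ne0$ for all $\mathfrak m$, so $f(1)$ has no zero coordinate. Multiplication by $f(1)^*\in A$ is then inverse to $f$. ∎

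**Proof of Theorem A.** We have $b(\mathbb Z)=2^{\aleph_0}$. Proposition 2.2, applied to an extension by $\mathbb{LOC}$, gives (2) and the upper bound in (1). Proposition 2.3 gives existence. ∎

**Proof of Theorem B(1).** For Dedekind domains that are not fields, use Propositions 2.2 and 2.3, with an extension making $|R|^\omega\cap V$ countable.

Over an artinian principal ideal ring, and in particular over a field, every module is a direct sum of cyclic modules, of which there are finitely many isomorphism types. So co-Hopfian modules have finite length. Conversely, finite length is preserved in extensions and implies the co-Hopfian property. If $R$ is finite, these modules and $b(R)$ are finite. If $R$ is infinite, their largest size is $|R|=b(R)$, attained by $R$. ∎

## 3. Two consequences of the partition relation

Clearly $\kappa(\mu)>\mu$, and $\kappa(\mu)$ is monotone in $\mu$. We recall a standard fact.

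**Lemma 3.1.** *For infinite $\mu$, we have $\kappa(2^\mu)=\kappa(\mu)$.*

*Proof.* Suppose $\kappa\to(\omega)^{<\omega}_\mu$, and let $\chi:[\kappa]^{<\omega}\to\{0,1\}^\mu$. For $n$-element sets $a,b$ with $\max a<\min b$, colour $a\cup b$ by the first coordinate at which $\chi(a)$ and $\chi(b)$ differ. Use an extra colour if $\chi(a)=\chi(b)$, and colour the remaining finite sets arbitrarily.

Take a homogeneous set $X$ of order type $\omega$. Its $2n$-element subsets have the extra colour, since three consecutive $n$-element sets cannot differ pairwise in one binary coordinate. Any two $n$-element subsets of $X$ lie below a common third one. So $X$ is homogeneous for $\chi$. ∎

The next proposition contains the theorem of [AGS1]. Its proof uses the familiar game description of generic elementary embeddings; see [GH].

**Proposition 3.2.** *Let $M$ be a $\tau$-structure with $|M|\ge\kappa(|\tau|)$. In every extension in which $M$ is countable, $M$ has a non-surjective elementary self-embedding.*

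*Proof.* For $c\in M$ consider the following game. In round $n$, player I chooses $a_n\in M$ and then II chooses $b_n\in M$. Player II wins if, for every $n$, we have $b_n\ne c$ and the tuples $(a_0,\dots,a_n)$ and $(b_0,\dots,b_n)$ have the same type. The game is closed, hence determined.

Suppose that I has a winning strategy $\sigma_c$ for every $c$. Expand $M$ by the functions
$$(c,b_0,\dots,b_{n-1})\mapsto\sigma_c(b_0,\dots,b_{n-1}),$$
and then by Skolem functions. There are at most $2^{|\tau|+\aleph_0}$ types, so Lemma 3.1 gives an indiscernible sequence of distinct elements $c_0,c_1,\dots$. Let $N$ be its Skolem hull. The shift $c_i\mapsto c_{i+1}$ extends to an elementary map $j:N\to N$.

The element $c_0$ is not in $j(N)$. Indeed, an equation $c_0=t(c_1,\dots,c_n)$ would give $c_0=t(c_2,\dots,c_{n+1})=c_1$ by indiscernibility. Now II defeats $\sigma_{c_0}$ by playing $b_n=j(a_n)$, since all moves stay in $N$. This is a contradiction.

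So II has a winning strategy for some $c$. In the extension, play this strategy against an enumeration of $M$. Every finite part of the play lies in $V$ and so satisfies the rules. Thus $a_n\mapsto b_n$ is an elementary self-embedding that omits $c$. ∎

For $\mu=\aleph_0$, the next lemma is essentially [GS, Theorem 3.1], which rests on Shelah's rigid trees [Sh]. We need arbitrary $\mu$. The proof combines the support argument of [GS] with an indiscernibility argument going back to Silver [Si].

**Lemma 3.3.** *Let $\mu$ and $\lambda$ be infinite, with $\lambda<\kappa(\mu)$. There are a free abelian group $F$ of rank $\lambda$ and proper direct summands $U_i$ $(i<\mu)$ with $\sum_iU_i=F$, such that the following holds in every extension. For every field $K$, each $K$-linear endomorphism of $K\otimes F$ that maps every $K\otimes U_i$ into itself is a scalar.*

*Proof.* Fix $\chi:[\lambda]^{<\omega}\to\mu$ with no infinite homogeneous set. The tree of finite increasing homogeneous sequences is well-founded, so it has an ordinal rank function. Hence no extension contains an infinite homogeneous set either.

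Let $\mathfrak A$ be the expansion of $(\lambda,<)$ by the relations "$\chi(\{x_1,\dots,x_n\})=\xi$" and by Skolem functions. Its vocabulary has size $\mu$.

*Claim. In any extension, if $N\prec\mathfrak A$ and $j:N\to N$ is elementary, then $j$ is the identity.*

Otherwise let $\gamma_0$ be the least element moved by $j$, and put $\gamma_n=j^n(\gamma_0)$. Since $N$ is well-ordered, this sequence is strictly increasing. For each formula $\varphi$ and all $k\le i_1<\dots<i_r$, the structure $N$ satisfies
$$\forall\bar x<\gamma_k\ \big[\varphi(\bar x,\gamma_{i_1},\dots,\gamma_{i_r})\leftrightarrow\varphi(\bar x,\gamma_{i_1+1},\dots,\gamma_{i_r+1})\big].$$
For $k=0$ this holds because $j$ fixes the elements of $N$ below $\gamma_0$. The general case follows by applying $j^k$.

So the type of an increasing tuple of $\gamma$'s does not change when all indices in a final segment are raised by one. Every increasing $r$-tuple of $\gamma$'s arises from $(\gamma_0,\dots,\gamma_{r-1})$ by such moves. Thus $\{\gamma_n:n<\omega\}$ is homogeneous. This contradiction proves the claim.

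Let $F$ have basis $(e_s:s\in\lambda^{<\omega})$. Let the $U_i$ list, with repetitions allowed, the subgroups
$$U_{n,\varphi}=\langle e_s:s\in\lambda^n,\ \mathfrak A\models\varphi(s)\rangle,\qquad D_n=\langle e_{s^\frown\alpha}-e_s:s\in\lambda^n,\ \alpha<\lambda\rangle ,$$
where $n<\omega$ and $\varphi$ is a formula in $n$ variables. Each is spanned by a proper part of a basis of $F$, and their sum is $F$.

Let $f$ be an endomorphism as in the statement. Write $s\rightsquigarrow t$ if $e_t$ has nonzero coefficient in $f(e_s)$. Preservation of the $U_{n,\varphi}$ shows that $s\rightsquigarrow t$ implies that $s$ and $t$ have the same length and type.

Let $\partial$ be the linear map with $\partial e_{s^\frown\alpha}=e_s$ and $\partial e_\emptyset=0$. Preservation of lengths and of the $D_n$ gives
$$\partial f(e_{s^\frown\alpha})=f(e_s).\tag{$*$}$$
Hence, if $s\rightsquigarrow t$, then for every $\alpha$ there is $\beta$ with $s^\frown\alpha\rightsquigarrow t^\frown\beta$.

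Suppose $s_0\rightsquigarrow s_1$. Using this extension property repeatedly, choose tuples $s_2,s_3,\dots$ of the same length such that
$$s_0{}^\frown\cdots{}^\frown s_k\ \rightsquigarrow\ s_1{}^\frown\cdots{}^\frown s_{k+1}\qquad(k<\omega).$$
The two sides always have the same type. So the coordinatewise map $s_k\mapsto s_{k+1}$ is well defined, and it extends to an elementary self-embedding of the Skolem hull of all their entries. By the claim, $s_0=s_1$.

Thus $f(e_s)=a_se_s$ for scalars $a_s\in K$. By $(*)$, all $a_s$ equal $a_\emptyset$. ∎

## 4. Large absolutely co-Hopfian modules

We now encode the subspaces of Lemma 3.3 in a pair of linear maps, that is, a Kronecker module. Large Kronecker modules with prescribed endomorphisms were constructed, without absoluteness, by Göbel–Simson [GSi] and Ringel [R].

**Proposition 4.1.** *Let $R$ be any commutative ring with a maximal ideal $\mathfrak m$ such that $\dim_k\mathfrak m/\mathfrak m^2\ge2$, where $k=R/\mathfrak m$. For every infinite $\lambda$ with $|k|\le\lambda<\kappa(|k|)$, there is an absolutely co-Hopfian $R$-module of size $\lambda$.*

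*Proof.* Passing to a quotient of $R$, we may assume that $R$ is local, $\mathfrak m^2=0$, and $\mathfrak m$ has a $k$-basis $x,y$.

*Step 1: two vector spaces.* Put $K=k(t)$ and $\mu=|k|+\aleph_0$. There are exactly $\mu$ monic irreducible polynomials $p\in k[t]$. Apply Lemma 3.3, indexing the summands $U_p$ by these polynomials. Put $E=k\otimes F$ and $E_p=k\otimes U_p$. Then $E_p\ne E$ and $\sum_pE_p=E$. All further tensor products in this proof are over $k$.

Let
$$X_p=\{g/p^n:\ n\ge1,\ g\in k[t],\ \deg g<\deg p^n\}.$$
By partial fractions, $K=k[t]\oplus\bigoplus_pX_p$. Inside $K\otimes E$ define
$$A=\sum_pX_p\otimes E_p,\qquad B=E+A .$$
We have $tX_p\subseteq k+X_p$. Also $1=p/p\in X_p+tX_p$. Consequently
$$B=A+tA,\qquad B\cap(k[t]\otimes E)=E.\tag{1}$$
Both $A$ and $B$ have cardinality $\lambda$.

Let $O_p=k[t]_{(p)}$. Since $X_q\subseteq O_p$ for $q\ne p$,
$$\text{the image of $B$ in $K\otimes(E/E_p)$ lies in $O_p\otimes(E/E_p)$.}\tag{2}$$

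*Step 2: in any extension, a $k$-linear map $\varphi:B\to B$ with $\varphi(ta)=t\varphi(a)$ for all $a\in A$ is multiplication by an element of $k$.*

Let $\Phi$ be the $K$-linear endomorphism of $K\otimes E$ that agrees with $\varphi$ on $E$. Put $\delta=\varphi-\Phi|_B$. Then $\delta(E)=0$, and $\delta(ta)=t\delta(a)$ for $a\in A$. Fix $w\in E_p$ and $n\ge1$. Induction on $i$ gives
$$\delta(t^ip^{-n}w)=t^i\delta(p^{-n}w)\qquad(0\le i\le\deg p^n).$$
Taking a $k$-linear combination yields $p^n\delta(p^{-n}w)=\delta(w)=0$. Since $K\otimes E$ is a $K$-vector space, all the displayed values vanish. So $\delta=0$, and in particular $\Phi(B)\subseteq B$.

For $w\in E_p$ we now have $p^{-n}\Phi(w)\in B$ for every $n$. By (2), the image of $\Phi(w)$ in the free $O_p$-module $O_p\otimes(E/E_p)$ is divisible by every $p^n$, so it is zero. Thus $\Phi$ preserves every $K\otimes E_p$. By Lemma 3.3, $\Phi$ is multiplication by some $h\in K$.

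Applying (2) to $hw$ with $w\in E\setminus E_p$ shows that $h\in O_p$. This holds for all $p$, so $h\in k[t]$. By (1), $hE\subseteq E$, and hence $h\in k$.

*Step 3: the module.* Let $N$ be a free $R$-module with $N/\mathfrak mN=A$, and write $\bar u\in A$ for the class of $u\in N$. We have $\mathfrak mN=xN\oplus yN\cong A\oplus A$. By (1), the map
$$\theta:\mathfrak mN\to B,\qquad\theta(xu+yv)=\bar u+t\bar v,$$
is a $k$-linear surjection. Put $M=N/\ker\theta$. Then $|M|=\lambda$ and $M/\mathfrak mM=A$. If we identify $\mathfrak mM$ with $B$ through $\theta$, then
$$xu=\bar u,\qquad yu=t\bar u\qquad(u\in M).$$

Let $f$ be an endomorphism of $M$ in an extension, and let $\varphi=f|_B$. Then
$$\varphi(\bar u)=xf(u)=\overline{f(u)},\qquad\varphi(t\bar u)=yf(u)=t\,\overline{f(u)} .$$
By Step 2, $\varphi$ is multiplication by the residue of some $r\in R$. Therefore $g=f-r$ kills $\mathfrak mM$. By the first displayed equation, $g$ also maps $M$ into $\mathfrak mM$. So $g^2=0$.

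If $r\in\mathfrak m$, then $f$ kills $\mathfrak mM\ne0$ and is not injective. Otherwise $r$ is a unit, and $f=r+g$ is an automorphism. ∎

## 5. Proof of Theorem B(2)

We need two elementary facts about noetherian rings.

**Lemma 5.1.** *Let $R$ be connected and noetherian.*

1. *If $\dim_{R/\mathfrak m}\mathfrak m/\mathfrak m^2\le1$ for every maximal ideal $\mathfrak m$, then $R$ is a Dedekind domain or an artinian principal ideal ring.*
2. *For every maximal ideal $\mathfrak m$, we have $\kappa(|R/\mathfrak m|)=\kappa(|R|)$.*

*Proof.* (1) By Nakayama's lemma, $\mathfrak mR_{\mathfrak m}$ is principal. By Krull's intersection theorem, every nonzero ideal of $R_{\mathfrak m}$ is a power of it. So $R_{\mathfrak m}$ is a discrete valuation ring or an artinian principal ideal ring.

If some $R_{\mathfrak m}$ is artinian, then $\mathfrak m$ is both maximal and minimal. Thus $\{\mathfrak m\}$ is open and closed in $\operatorname{Spec}R$, and $R=R_{\mathfrak m}$ by connectedness. Otherwise $R$ is a connected normal noetherian ring of dimension one, hence a Dedekind domain.

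(2) Put $\nu=2^{|R/\mathfrak m|+\aleph_0}$, so that $\nu^{\aleph_0}=\nu$. Call a prime $\mathfrak p$ *small* if $|R/\mathfrak p|\le\nu$. Suppose $\mathfrak p\subseteq\mathfrak n$ with $\mathfrak n$ maximal. By Krull's theorem, $R/\mathfrak p$ embeds in $\prod_iR/(\mathfrak p+\mathfrak n^i)$. Each factor has finite length, with composition factors $R/\mathfrak n$. Hence $\mathfrak p$ is small if and only if $\mathfrak n$ is small.

The space $\operatorname{Spec}R$ is connected and has finitely many irreducible components. Since $\mathfrak m$ is small, it follows that all minimal primes are small, and hence so are all primes. The module $R$ has a finite filtration with factors of the form $R/\mathfrak p$. So $|R/\mathfrak m|\le|R|\le\nu$, and Lemma 3.1 applies. ∎

Let $R$ be as in Theorem B(2). By Lemma 5.1(1), some maximal ideal satisfies the hypothesis of Proposition 4.1. That proposition and Lemma 5.1(2) give absolutely co-Hopfian modules of every infinite size $\lambda$ with $|R|\le\lambda<\kappa(|R|)$. Proposition 3.2 excludes all $\lambda\ge\kappa(|R|)$. ∎

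## 6. Additive structures

The essential remaining case of Theorem C is that of a single unary predicate.

**Proposition 6.1.** *For every infinite $\lambda<\kappa(\omega)$, there are an abelian group $G$ of size $\lambda$ and a subgroup $U$ such that $(G,U)$ is absolutely co-Hopfian.*

*Proof.* Apply Lemma 3.3 with $\mu=\aleph_0$, indexing the summands $U_p$ by the prime numbers. As in [GS], we first encode them by divisibility. Inside $\mathbb Q\otimes F$ put
$$L_0=\sum_p\mathbb Z[1/p]\,U_p\supseteq F,\qquad L_1=\sum_pp^{-1}L_0,\qquad L_2=\sum_pp^{-1}L_1 .$$
The group $F/U_p$ is free and nonzero. For $i\le2$,
$$\text{the image of $L_i$ in $\mathbb Q\otimes(F/U_p)$ lies in }p^{-i}\mathbb Z_{(p)}\otimes(F/U_p).\tag{3}$$
In particular, no $L_i$ is $p$-divisible.

We claim that $\operatorname{End}(L_2)=\mathbb Z$ in every extension. An endomorphism extends linearly to $\mathbb Q\otimes F$. It maps $U_p$ into $\bigcap_np^nL_2$, which lies in $\mathbb Q\otimes U_p$ by (3). By Lemma 3.3, it is multiplication by some $c\in\mathbb Q$. For $w\in F\setminus U_p$, all the elements $c^nw$ lie in $L_2$, so (3) gives $c\in\mathbb Z_{(p)}$. This holds for every $p$, so $c\in\mathbb Z$.

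Let $T=L_1/L_0$. Then $T=\bigoplus_pT_p$, where $T_p=p^{-1}L_0/L_0$ is nonzero and killed by $p$. Define
$$G=L_2\oplus T,\qquad U=\{(w,\,w+L_0):w\in L_1\}.$$
Then $|G|=\lambda$.

Let $f$ be an endomorphism of $(G,U)$ in an extension. Since $T$ is the torsion subgroup of $G$,
$$f(w,z)=(cw,\ \delta(w)+\varepsilon(z))$$
for some $c\in\mathbb Z$ and homomorphisms $\delta:L_2\to T$ and $\varepsilon:T\to T$. The $p$-component of $\delta$ kills $pL_2\supseteq L_1$. Hence $\delta(L_1)=0$. The condition $f(U)\subseteq U$ now forces $\varepsilon$ to be multiplication by $c$.

Thus $f=c+g$, where $g(w,z)=(0,\delta(w))$ satisfies $g^2=0$ and $g(U)=0$. If a prime $p$ divides $c$, then $f$ kills $T_p$. So if $f$ is injective, then $c=\pm1$. In that case $c-g$ is an endomorphism of $(G,U)$ inverse to $f$. ∎

**Proof of Theorem C.** Proposition 3.2 gives the upper bound. Conversely, let $\lambda<\kappa(|\tau|)$ be infinite. A symbol of positive arity can serve as a unary one by ignoring all but its first argument. Unused symbols can be interpreted as zero maps or zero subgroups.

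Suppose $\tau$ is infinite, and put $\mu=\min(\lambda,|\tau|)$. Then $\lambda<\kappa(\mu)$. Take $F$ and the $U_i$ from Lemma 3.3, and let $G=\mathbb F_2\otimes F$. Assign a different additional symbol to each $i<\mu$. A predicate names $\mathbb F_2\otimes U_i$, and a function symbol names a projection onto this subspace. In every extension, the only endomorphisms of this model are $0$ and $1$.

Suppose $\tau$ is finite. If it contains a predicate of positive arity, use Proposition 6.1. Otherwise it contains an additional function symbol of positive arity. An abelian group with a distinguished endomorphism is a $\mathbb Z[x]$-module, so we can apply Proposition 4.1 to the maximal ideal $(2,x)$ of $\mathbb Z[x]$. ∎

**Remark 6.2.** Theorem B(1) does not extend from principal ideal domains to Bézout domains. The countable Bézout domain $\mathbb Z+x\mathbb Q[x]$, modulo the ideal generated by $x$, is the ring $S=\mathbb Z\oplus I$ with $I\cong\mathbb Q/\mathbb Z$ and $I^2=0$. Let $M=S\otimes_{\mathbb Z}L_2$, with $L_2$ as above.

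In any extension, an endomorphism $f$ of $M$ induces an integer $c$ on $M/IM=L_2$. Then $f-c$ maps $M$ into $IM$, so it kills $IM$ and has square zero. Since $L_2$ is not $p$-divisible for any prime $p$, the group $IM=(\mathbb Q/\mathbb Z)\otimes L_2$ has elements of every prime order. Thus an injective $f$ has $c=\pm1$ and is an automorphism. So this Bézout domain has absolutely co-Hopfian modules of every infinite size below $\kappa(\omega)$.

## References

- **[AGS1]** M. Asgharzadeh, M. Golshani, S. Shelah, *Expressive power of infinitary logic and absolute co-Hopfianity*, arXiv:2309.16997.
- **[AGS2]** M. Asgharzadeh, M. Golshani, S. Shelah, *Co-Hopfian and boundedly endo-rigid mixed abelian groups*, Pacific J. Math. 327 (2023), no. 2; arXiv:2210.17210.
- **[BJ]** T. Bartoszyński, H. Judah, *Set Theory: On the Structure of the Real Line*, A K Peters, 1995.
- **[BP]** R. A. Beaumont, R. S. Pierce, *Partly transitive modules and modules with proper isomorphic submodules*, Trans. Amer. Math. Soc. 91 (1959), 209–219.
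- **[ES]** P. Eklof, S. Shelah, *Absolutely rigid systems and absolutely indecomposable groups*, in *Abelian Groups and Modules*, Birkhäuser, 1999, 257–268.
- **[FG]** L. Fuchs, R. Göbel, *Modules with absolute endomorphism rings*, Israel J. Math. 167 (2008).
- **[GH]** V. Gitman, J. D. Hamkins, *A model of the generic Vopěnka principle in which the ordinals are not Mahlo*, arXiv:1706.00843.
- **[GS]** R. Göbel, S. Shelah, *Absolutely indecomposable modules*, Proc. Amer. Math. Soc. 135 (2007), 1641–1649.
- **[GSi]** R. Göbel, D. Simson, *Rigid families and endomorphism algebras of Kronecker modules*, Israel J. Math. 110 (1999).
- **[HS]** D. Herden, S. Shelah, *An upper cardinal bound on absolute E-rings*, Proc. Amer. Math. Soc. 137 (2009), 2843–2847.
- **[K1]** I. Kaplansky, *Modules over Dedekind rings and valuation rings*, Trans. Amer. Math. Soc. 72 (1952), 327–340.
- **[K2]** I. Kaplansky, *Infinite Abelian Groups*, revised edition, University of Michigan Press, 1969.
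- **[PS]** G. Paolini, S. Shelah, *On the existence of uncountable Hopfian and co-Hopfian abelian groups*, Israel J. Math. (2023); arXiv:2107.11290.
- **[R]** C. M. Ringel, *Tame algebras are Wild*, Algebra Colloq. 6 (1999).
- **[Sh]** S. Shelah, *Better quasi-orders for uncountable cardinals*, Israel J. Math. 42 (1982), 177–226.
- **[Si]** J. H. Silver, *A large cardinal in the constructible universe*, Fund. Math. 69 (1970), 93–100.
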